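\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\vol}{vol}

\title{Cutting a simplex into few congruent simplices similar to it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that cutting a $d$-dimensional simplex into $N\ge2$ congruent simplices
similar to it requires $N\ge 2^{\sqrt{d/2}}$. Thus the least possible $N$ grows
faster than any polynomial in $d$. For $d\ge5$ the best published bound was $N\ge3$.

When the vertices of the tiles have rational barycentric coordinates, we prove that
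$N^{2/d}$ is an integer. For those tilings this gives $N\ge2^{d/2}$, and in every odd
dimension it gives the conjecture of Matou\v sek and Safernov\'a that $N$ is a $d$-th
power. We also point out that the conjecture is false for $d=4$: a dissection known
in the theory of reflection groups has $N=4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a simplex of dimension $d\ge2$, and let $N\ge2$. An {\em $N$-reptiling} of
$S$ is a dissection of $S$ into $N$ mutually congruent simplices, the {\em tiles}, each
similar to $S$. Reflected tiles are permitted, and tiles need not meet face to face.
Comparing volumes, $S$ is larger than a tile by the factor
$$\lambda=N^{1/d}.$$
We call the reptiling {\em rational} if every vertex of every tile has rational
barycentric coordinates with respect to $S$. We say $S$ has {\em commensurable angles}
if all its dihedral angles lie in $\pi\Q$.

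The simplex $1\ge x_1\ge\dots\ge x_d\ge0$ has a rational $m^d$-reptiling for each
$m\ge2$, cut out by the hyperplanes on which some $mx_i$ or $m(x_i-x_j)$ is an integer.
It is one of the Hill simplices \cite{hadwiger}. Matou\v sek and Safernov\'a \cite{MS}
conjectured that for $d\ge3$ no other values of $N$ occur. They also asked how small
$N$ can be in dimension $d$, as did Kyn\v cl and Pat\'akov\'a \cite{KP}. That question
comes from probabilistic packet marking \cite{AEM,matousek}, where one would like $N$
to be far below $2^d$. The published results leave room even for a bounded $N$.

We show that every reptiling has $N\ge2^{\sqrt{d/2}}$, so $N$ is not bounded by any
polynomial in $d$ (Theorem~\ref{theorem:main}). For rational reptilings we show that
$\lambda^2$ is an integer, which determines the possible $N$ in every odd dimension
(Corollary~\ref{corollary:odd}). Every reptiling of a simplex that we have seen in the
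literature is rational. We have not been able to remove that hypothesis, and without
it our bound falls short of being exponential in $d$.

The method has a parallel in Beeson and Ro\c su's solution of the prime case of Erd\H os
problem~634 \cite{BR}. In their hardest case, each side of the tiled triangle is
written as a sum of whole tile edges, and arithmetic leaves very few such
decompositions. The contradiction comes at a corner that only one tile can fill, since
that tile has to fit the decompositions of both adjacent sides. We use facets in place
of sides, and proceed as follows.
\begin{itemize}
\item The decompositions of the facets of $S$ sort some of the facets into classes
that are permuted cyclically. There are at least three classes unless $\lambda^2$ is
an integer.
\item A tile that fills a corner of $S$ by itself must shift all these classes at once.
\item If there is essentially one such corner, then $S$ has commensurable angles, and
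that allows at most two classes.
\item Otherwise there are two such corners. If $N$ is small, each of their tiles covers
so much of the edge joining them that the two tiles overlap.
\end{itemize}

\section{Prior results}

Table~\ref{table:prior} lists what was known. Kyn\v cl and Pat\'akov\'a describe the
case $d\ge5$ as wide open \cite[Section~5]{KP}. Our proofs do not use the results in
the table.

\begin{table}[ht]
\caption{Necessary conditions on $N$}
\label{table:prior}
\begin{tabular}{lll}
dimension & condition & citation\\
\hline
$d=2$ & $N=a^2$, $3a^2$, or $a^2+b^2$ & \cite{SWW}\\
$d=3$ & $N$ is a cube & \cite{MS}\\
$d=4$ & $N$ is a square & \cite{KP}\\
$d\ge3$ & $N\neq2$ & \cite{matousek}
\end{tabular}
\end{table}

Several of our tools are old. The papers \cite{SWW,MS,KP} treat $\lambda$ as an
eigenvalue of an integer matrix, and \cite{MS,KP} single out angles that the tiles
cannot subdivide. Field automorphisms were applied to tilings by Laczkovich
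\cite{laczkovich}. The function $\Theta$ in Section~\ref{section:rational} is a local,
weighted form of Dehn's invariant \cite{dehn}. Lemma~\ref{lemma:moving} concerns a
matrix that is the same after deleting either of two indices. This situation is
familiar from pseudo-similar vertices of graphs \cite{GK}, and equation
(\ref{eq:cospectral}) is a standard consequence of it.

\section{Some lemmas about facets}

Let $A_0,\dots,A_d$ be the vertices of $S$. Let $F_i$ be the facet opposite $A_i$, with
volume $V_i$ and inner unit normal $u_i$. A {\em ridge} is a face of dimension $d-2$.
Put $G_{ij}=\langle u_i,u_j\rangle$. For $i\ne j$ this is minus the cosine of the
dihedral angle at $F_i\cap F_j$. Since $\sum V_iu_i=0$ and any $d$ of the normals are
independent, the kernel of $G$ is spanned by $(V_0,\dots,V_d)$, and every proper
principal submatrix of $G$ is positive definite.

Fix similarities $f_1,\dots,f_N$ that map $S$ onto the tiles. The {\em tiles of level
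$n$} are the images of $S$ under compositions of $n$ of these maps. They form an
$N^n$-reptiling, which is rational if the given one is. Throughout, $e$ is the least
positive integer for which $\lambda^e$ is rational, and
$$t=d/e,\qquad \zeta=\exp(2\pi\sqrt{-1}/e).$$

\begin{lemma}\label{lemma:degree}
The numbers $t$ and $\lambda^e$ are integers, $\lambda^e\ge2$, and $N\ge2^t$. The
conjugates of $\lambda$ over $\Q$ are the numbers $\zeta^k\lambda$. Moreover,
$\lambda^2$ is an integer if and only if $e\le2$.
\end{lemma}

\begin{proof}
The integers $j$ with $\lambda^j\in\Q$ form the group $e\Z$, which contains $d$. Since
$\lambda$ is an algebraic integer greater than $1$, its rational powers with positive
exponent are integers at least $2$. This gives the first and last assertions. A monic
factor of $X^e-\lambda^e$ of degree $j$ has constant term of absolute value
$\lambda^j$, so that polynomial is irreducible over $\Q$.
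\end{proof}

\begin{lemma}[facet decompositions]\label{lemma:facets}
After a suitable scaling of $S$, there are a nonempty set $I$ of indices and a function
$g:I\to\Z/e\Z$ such that
\begin{enumerate}[{\rm (i)}]
\item $V_i\in\Q\,\lambda^{-g(i)}$ for $i\in I$;
\item if $i\in I$ and $f_r(F_j)\subseteq F_i$, then $j\in I$ and $g(j)=g(i)+1$;
\item $W_k:=\sum_{i\in I}\zeta^{kg(i)}V_i$ is nonzero for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_{ij}$ be the number of $r$ with $f_r(F_j)\subseteq F_i$. Each facet of $S$ is
dissected into whole facets of tiles, so
\begin{equation}\label{eq:facets}
\lambda^{d-1}V_i=\sum_j m_{ij}V_j .
\end{equation}
Write $i\to j$ if $m_{ij}>0$, and let $I$ be a minimal nonempty set closed under $\to$.

Let $\sigma$ be any automorphism of $\C$, and put $\tau(x)=\sigma(x)/x$ for $x>0$. Then
$\tau$ is multiplicative and $|\tau(\lambda)|=1$. Applying $\sigma$ to
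(\ref{eq:facets}), we get
$$\tau(\lambda^{d-1}V_i)=\sum_j\frac{m_{ij}V_j}{\lambda^{d-1}V_i}\;\tau(V_j),$$
and the right side is a convex combination. Suppose $i$ maximizes $|\tau(V_i)|$ on $I$.
Since a disk is strictly convex, $\tau(V_j)=\tau(\lambda^{d-1}V_i)$ whenever $i\to j$.
So the maximizers form a closed set, which must be all of $I$.

Hence, for $i\in I$ and $i\to j$, the number $V_j/(\lambda^{d-1}V_i)$ is fixed by every
automorphism of $\C$, and so is rational. As $\lambda^d=N$, this says
$V_j\in\Q\,\lambda^{-1}V_i$. By minimality, each index in $I$ can be reached from every
other. Scale $S$ so that one $V_i$ with $i\in I$ equals $1$. Then (i) defines $g$, and
(ii) holds. Finally, $W_k$ is the image of the positive number $W_0\in\Q(\lambda)$
under the embedding $\lambda\mapsto\zeta^{-k}\lambda$. That proves (iii).
\end{proof}

\begin{theorem}\label{theorem:commensurable}
If $S$ has commensurable angles, then $e\le2$.
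\end{theorem}

\begin{proof}
The entries of $G$ lie in the real subfield of a cyclotomic field, which is totally
real. The ratios $V_i/V_j$ lie in the same field, because $(V_0,\dots,V_d)$ spans the
kernel of $G$. By Lemma~\ref{lemma:facets}, one of these ratios is a rational multiple
of $\lambda$. Therefore the conjugate $\zeta\lambda$ is real, and $e\le2$.
\end{proof}

\section{Some lemmas about corners}

For $x\in S$, let $\omega(x)$ be the {\em solid angle} of $S$ at $x$, that is, the
fraction of a small ball about $x$ that lies in $S$. It is positive, and constant on
the relative interior of each face. We count $S$ itself as a face.

\begin{definition}
A vertex $A_v$, or its index $v$, is {\em unsplit} if $A_v$ belongs to only one tile of
each level.
\end{definition}

Every tile containing $A_v$ has a vertex there. Hence a vertex with the smallest solid
angle is unsplit.

Let $v$ be unsplit, and let $f(S)$ be the tile of level $1$ at $A_v$, where $f$ is one
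of the $f_r$. Then $A_v=f(A_{v'})$ for some index $v'$, the {\em successor} of $v$. The
successor is unsplit too, since $f$ would map two tiles at $A_{v'}$ to two tiles at
$A_v$. We say $v$ is {\em fixed} if $v'=v$. For $i\ne v$, let $p_v(i)$ be the fraction
of the edge $A_vA_i$ that lies in $f(S)$.

\begin{lemma}[the corner tile]\label{lemma:corner}
In this situation there is a bijection $\varphi_v$, from the indices other than $v$ to
the indices other than $v'$, with $f(F_{\varphi_v i})\subseteq F_i$. Writing $\varphi$
for $\varphi_v$, we have for $i,j\neq v$:
\begin{enumerate}[{\rm (i)}]
\item $G_{\varphi i,\varphi j}=G_{ij}$;
\item $f(A_{\varphi i})$ lies on the edge $A_vA_i$, and
$p_v(i)=V_i/(\lambda V_{\varphi i})$;
\item $\prod_{i\ne v}p_v(i)=1/N$, and $V_{v'}=V_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tile coincides with $S$ near $A_v$. That gives $\varphi$ and (i). The point
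$f(A_{\varphi i})$ lies on every $F_j$ with $j\ne i,v$, hence on $A_vA_i$. The altitudes
of $S$ are inversely proportional to the volumes of its facets. Comparing the distances
of $f(A_{\varphi i})$ and $A_i$ from the hyperplane of $F_i$, we get (ii). The product
in (iii) is the ratio of the volumes of $f(S)$ and $S$, which is $1/N$. By (ii) it is
also $V_{v'}/(NV_v)$.
\end{proof}

\begin{remark}
This lemma and the following ones apply equally to the reptiling of level $n$. Then
$\lambda$ becomes $\lambda^n$, the successor becomes the $n$-th successor, and the
bijections are composed.
\end{remark}

\begin{lemma}[two corners on one edge]\label{lemma:edge}
If $v$ and $w$ are distinct and unsplit, then $p_v(w)+p_w(v)\le1$. Hence
$p_v(w)\,p_w(v)\le1/4$.
\end{lemma}

\begin{proof}
Suppose one tile contains both $A_v$ and $A_w$. Then $p_v(w)=1$ and $\varphi_vw=w'$. But
Lemma~\ref{lemma:corner} gives $p_v(w)=V_w/(\lambda V_{w'})=1/\lambda$, a
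contradiction. So the tiles at $A_v$ and $A_w$ are different. Each has facets on all
the $d-1$ facets of $S$ through $A_vA_w$, so each coincides with $S$ near every interior
point of its edge on $A_vA_w$. Therefore those two edges do not overlap.
\end{proof}

\begin{lemma}[descent to unsplit vertices]\label{lemma:descent}
Let $E\subseteq S$ be a union of relative interiors of faces, containing the unsplit
vertices. Suppose that $x\in E$ whenever, for some $n$, we have $f^{-1}(x)\in E$ for
every tile $f(S)$ of level $n$ containing $x$. Then $E=S$.
\end{lemma}

\begin{proof}
Otherwise choose $x\notin E$ with $\omega(x)$ least. We may assume that $x$ lies in at
least two tiles of some level. If $x$ is a vertex of $S$, that holds because $x$ is not
unsplit. If not, then since the tiles of high level are small, we can move $x$ within
the relative interior of its face to a vertex of some tile. That tile cannot coincide
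with $S$ near $x$, so a second tile of the same level contains $x$.

Now $\omega(x)$ is the sum of the numbers $\omega(f^{-1}(x))$ over the tiles $f(S)$ of
that level containing $x$. Each term is less than $\omega(x)$, so each $f^{-1}(x)$ is in
$E$. Then $x\in E$, a contradiction.
\end{proof}

\begin{lemma}[a corner that is not fixed]\label{lemma:moving}
Suppose $v$ is unsplit and $v'\ne v$. Put $c=\varphi_v^{-1}(v)$. Then
$$p_v(v')\,p_v(c)=\lambda^{-2}.$$
In particular $p_v(v')\ge\lambda^{-2}$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_v$ and $a=\varphi(v')$. By Lemma~\ref{lemma:corner}, the product
equals $V_c/(\lambda^2V_a)$, so we must prove $V_a=V_c$. If $a=v$, then $c=v'$, and
Lemma~\ref{lemma:corner}(iii) applies. So we assume that $a$ and $c$ belong to the set
$J$ of indices other than $v$ and $v'$.

Let $H$ be the principal submatrix of $G$ on $J$. For $i\in J$ put $b_i=G_{v'i}$ and
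$b'_i=G_{vi}$, and let $\epsilon_i$ be the standard basis of $\R^J$. By
Lemma~\ref{lemma:corner}(i), the principal submatrices of $G$ on $J\cup\{v'\}$ and
$J\cup\{v\}$ have the same characteristic polynomial. Taking Schur complements,
$$b^{\mathsf T}(H-z)^{-1}b=b'^{\,\mathsf T}(H-z)^{-1}b'$$
identically in $z$. Let $P$ be the orthogonal projection onto any eigenspace of $H$.
Comparing residues, we obtain
\begin{equation}\label{eq:cospectral}
|Pb|=|Pb'|.
\end{equation}

Define a matrix $M$ by $M\epsilon_c=0$ and $M\epsilon_i=\epsilon_{\varphi i}$ for
$i\ne c$. For $i,j\in J$,
$$(HM)_{ji}=G_{j,\varphi i}-\delta_{ic}\,b'_j,\qquad
  (MH)_{ji}=G_{\varphi^{-1}j,\,i}-\delta_{ja}\,b_i .$$
The two entries of $G$ are equal, by Lemma~\ref{lemma:corner}(i). Hence
$HM-MH=\epsilon_ab^{\mathsf T}-b'\epsilon_c^{\mathsf T}$. Since $P(HM-MH)P=0$,
$$(P\epsilon_a)(Pb)^{\mathsf T}=(Pb')(P\epsilon_c)^{\mathsf T}.$$
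We claim that
\begin{equation}\label{eq:symmetric}
\langle\epsilon_a,P(b+b')\rangle=\langle\epsilon_c,P(b+b')\rangle .
\end{equation}
If $Pb=Pb'=0$, both sides vanish. Otherwise both vectors are nonzero, by
(\ref{eq:cospectral}), and so $P\epsilon_a=\mu Pb'$ and $P\epsilon_c=\mu Pb$ for one
scalar $\mu$. The two sides of (\ref{eq:symmetric}) then differ by
$\mu(|Pb'|^2-|Pb|^2)=0$, as claimed.

Since $(V_0,\dots,V_d)$ is in the kernel of $G$ and $V_v=V_{v'}$, we have
$$(V_i)_{i\in J}=-V_v\,H^{-1}(b+b').$$
The matrix $H^{-1}$ is a linear combination of the projections $P$, so
(\ref{eq:symmetric}) gives $V_a=V_c$.
\end{proof}

The successor map sends the finite nonempty set of unsplit indices into itself. So it
has exactly one periodic point, or it has a cycle of length at least two, or it has two
fixed points. We take these cases in turn.

\section{The case of one periodic corner}

\begin{theorem}\label{theorem:one}
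If the successor map has only one periodic point, then $e\le2$.
\end{theorem}

\begin{proof}
An unsplit vertex has the same solid angle as its successor. So here all unsplit
vertices have the same solid angle $\omega_0$. Let $E$ be the set of $x$ for which
$\omega(x)$ is an integer multiple of $\omega_0$. By Lemma~\ref{lemma:descent}, $E=S$.
The solid angle is $1$ at an interior point of $S$, and $\theta/2\pi$ in the relative
interior of a ridge with dihedral angle $\theta$. Hence $S$ has commensurable angles,
and Theorem~\ref{theorem:commensurable} applies.
\end{proof}

\section{The case of a cycle of corners}

\begin{theorem}\label{theorem:cycle}
If the successor map has a cycle of length $n\ge2$, then $\lambda^n\ge2$ and
$N\ge2^{n-1}$.
\end{theorem}

\begin{proof}
Let $v$ be in the cycle and let $w=v'$. By Lemma~\ref{lemma:moving},
$p_v(w)\ge\lambda^{-2}$. In the reptiling of level $n-1$, the successor of $w$ is $v$.
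By the same lemma, the tile of that level at $A_w$ covers at least the fraction
$\lambda^{-2(n-1)}$ of $A_wA_v$. It lies inside the tile of level $1$ at $A_w$, so
$p_w(v)\ge\lambda^{-2(n-1)}$. Now Lemma~\ref{lemma:edge} gives $\lambda^{-2n}\le1/4$,
which is the first assertion.

For the second, multiply the equations $\prod_{i\neq v}p_v(i)=1/N$ over all $v$ in the
cycle. Every factor is at most $1$. By Lemma~\ref{lemma:edge}, the two factors belonging
to a pair of members of the cycle have product at most $1/4$. Hence
$N^{-n}\le4^{-n(n-1)/2}$.
\end{proof}

\section{The case of two fixed corners}

Lemma~\ref{lemma:moving} is not available here. We replace it by a counting argument,
which finds vertices equidistant from the two corners.

\begin{theorem}\label{theorem:two}
If there are two fixed indices $v\ne w$, then $\lambda^{2t}\ge2$.
\end{theorem}

\begin{proof}
If $2t\ge e$, this follows from Lemma~\ref{lemma:degree}. So we assume $2t<e$. In
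particular $e\ge3$. For $u\in\{v,w\}$ and all indices $i,j$, put
$$K_u(i,j)=V_iV_j\,\langle A_i-A_u,\,A_j-A_u\rangle .$$
This vanishes if $i=u$ or $j=u$. Let $f(S)$ be the tile at $A_u$. By
Lemma~\ref{lemma:corner}(ii), $\lambda$ times the linear part of $f$ sends
$V_{\varphi_ui}(A_{\varphi_ui}-A_u)$ to $V_i(A_i-A_u)$. That map is orthogonal, so
\begin{equation}\label{eq:Kinvariant}
K_u(\varphi_ui,\varphi_uj)=K_u(i,j)\qquad(i,j\ne u).
\end{equation}
Put $y_i=\tfrac12V_i\bigl(|A_i-A_w|^2-|A_i-A_v|^2\bigr)$. Then $y_v>0>y_w$, and by the
law of cosines,
\begin{equation}\label{eq:Kdifference}
K_w(i,j)=K_v(i,j)+V_iy_j+V_jy_i .
\end{equation}

With $I$ and $g$ as in Lemma~\ref{lemma:facets}, and $k\in\Z/e\Z$, let
$z_k(i)=\zeta^{kg(i)}$ for $i\in I$ and $z_k(i)=0$ otherwise. The permutation
$\varphi_u$ maps $I\setminus\{u\}$ into itself, hence onto itself. Therefore
\begin{equation}\label{eq:shift}
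z_k(\varphi_ui)=\zeta^kz_k(i)\qquad(i\ne u).
\end{equation}

{\em The sums $Y_k=\sum_iy_iz_k(i)$ vanish.} By (\ref{eq:Kinvariant}) and
(\ref{eq:shift}), the number $\sum_{i,j}K_u(i,j)z_k(i)z_l(j)$ equals $\zeta^{k+l}$ times
itself. So it is zero when $k+l\ne0$, and then (\ref{eq:Kdifference}) gives
$$W_kY_l+W_lY_k=0.$$
No $W_k$ is zero, by Lemma~\ref{lemma:facets}(iii). Since $e\ge3$, we may take
$k=l=\pm1$, which gives $Y_1=Y_{-1}=0$. For any $l$, one of $k=1$ and $k=-1$ has
$k+l\ne0$. Hence $Y_l=0$.

{\em The spectrum of an index.} Define functions of $k\in\Z/e\Z$ by
$$\rho^u_i(k)=\frac1{W_k}\sum_jK_u(i,j)\,z_k(j).$$
From what we have just proved,
$$\rho^u_u=0,\qquad \rho^w_i=\rho^v_i+y_i,\qquad
  \rho^u_{\varphi_ui}(k)=\zeta^k\rho^u_i(k)\quad(i\ne u).$$
Expand $\rho^w_i(k)=\sum_{s\in\Z/e\Z}c_s\zeta^{sk}$, and call $\{s:c_s\ne0\}$ the
{\em spectrum} of $i$. Applying $\varphi_w$ translates the spectrum by $1$. So the
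collection of nonempty spectra is closed under translation. It has at most $d=te$
members, since $w$ has empty spectrum. It contains $\{0\}$, since $\rho^w_v=y_v$.

For $s\in\Z$ let $x_s=\varphi_v^s(w)$. Since $\rho^v_w=-y_w$, we have
$$\rho^w_{x_s}(k)=-y_w\zeta^{sk}+y_{x_s}.$$
Let $1\le s\le t$. If $y_{x_s}\ne0$, then $\{0,s\}$ is a spectrum. If
$y_{x_{-s}}\ne0$, then $\{-s,0\}$ is a spectrum, and again so is $\{0,s\}$. Because
$2t<e$, the sets $\{0\},\{0,1\},\dots,\{0,t\}$ have $(t+1)e$ distinct translates in all.
That is more than $d$. Hence there is an $s$ with
$$1\le s\le t,\qquad y_{x_s}=y_{x_{-s}}=0.$$

{\em The tile at $A_v$ reaches far toward $A_w$.} If $y_j=0$, then
(\ref{eq:Kdifference}) with $i=w$ gives $K_v(w,j)=-y_wV_j$. By (\ref{eq:Kinvariant}),
$K_v(w,x_s)=K_v(x_{-s},w)$. Therefore
$$V_{x_s}=V_{x_{-s}}.$$
By Lemma~\ref{lemma:corner}(ii), the tile of level $s$ at $A_v$ covers the fractions
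$$\frac{V_w}{\lambda^sV_{x_s}}\qquad\text{and}\qquad\frac{V_{x_{-s}}}{\lambda^sV_w}$$
of the edges $A_vA_w$ and $A_vA_{x_{-s}}$. Their product is $\lambda^{-2s}$ and the
second is at most $1$, so the first is at least $\lambda^{-2s}$. This tile lies inside
the tile of level $1$ at $A_v$. Hence $p_v(w)\ge\lambda^{-2t}$.

Interchanging $v$ and $w$, we also have $p_w(v)\ge\lambda^{-2t}$. By
Lemma~\ref{lemma:edge}, $2\lambda^{-2t}\le1$.
\end{proof}

\section{Rational reptilings}\label{section:rational}

\begin{theorem}\label{theorem:rational}
If the reptiling is rational, then $\lambda^2$ is an integer.
\end{theorem}

\begin{proof}
Suppose not. Then $d\ge e\ge3$, and $\lambda^2$ is irrational. The numbers $p_v(i)$ are
barycentric coordinates of vertices of tiles, so they are rational. By
Lemma~\ref{lemma:moving}, every unsplit vertex is therefore fixed.

Choose an automorphism $\sigma$ of $\C$ with $\sigma(\lambda)=\zeta\lambda$, and put
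$\tau(x)=\sigma(x)/x$ as before. Let $\psi:\R\to\R$ be any $\Q$-linear map with
$\psi(\pi)=0$. For a $d$-simplex $T$ and a point $x$, define
$$\Theta_T(x)=\sum_R\psi(\theta_R)\,\tau(\vol R)\,\omega_R(x).$$
The sum is over the ridges $R$ of $T$ that contain $x$. Here $\theta_R$ is the dihedral
angle of $T$ at $R$, and $\omega_R(x)$ is the solid angle of $R$ at $x$, measured in the
affine hull of $R$.

{\em The function $\Theta_S$ is the sum of the $\Theta_T$ over the tiles $T$ of level
$n$.} Let $L$ be the affine hull of a ridge of one of those tiles. All ridges of $S$ or
of the tiles that lie in $L$ have vertices with rational barycentric coordinates. So the
ratios of their volumes are rational, and $\tau(\vol R)$ has the same value $\tau_L$ for
all of them.

Let $q$ be a point of $L$ lying in no face, of $S$ or of a tile, whose affine hull fails
to contain $L$. This excludes only a null subset of $L$. If $S$ or a tile contains $q$,
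its solid angle there is $1$, or $1/2$, or $\theta_R/2\pi$ for a ridge $R\subset L$
containing $q$. The solid angles of the tiles add up to that of $S$. Multiplying by
$2\pi$ and applying $\psi$, we find that the sum of $\psi(\theta_R)$ over the ridges $R$
with $q\in R\subset L$ is the same for the tiles together as for $S$. Average this
equation over $q$ in a small ball of $L$ about $x$, multiply by $\tau_L$, and add over
all such $L$ through $x$. That proves the assertion.

{\em The function $\Theta_S$ is zero.} Passing from $S$ to a tile of level $n$
multiplies the volume of each ridge by $\lambda^{-n(d-2)}$. Since $\zeta^d=1$, we have
$\tau(\lambda^{-n(d-2)})=\zeta^{2n}$. Hence
\begin{equation}\label{eq:Theta}
\Theta_S(x)=\zeta^{2n}\sum\Theta_S(f^{-1}(x)),
\end{equation}
the sum being over the tiles $f(S)$ of level $n$ containing $x$. At a fixed vertex, with
$n=1$, this reads $\Theta_S(A_v)=\zeta^2\Theta_S(A_v)$. As $\zeta^2\ne1$, the function
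$\Theta_S$ vanishes at every unsplit vertex. It is constant on the relative interior of
each face. By (\ref{eq:Theta}) and Lemma~\ref{lemma:descent}, it vanishes on all of $S$.

In the relative interior of a ridge $R$ of $S$, the value of $\Theta_S$ is
$\psi(\theta_R)\tau(\vol R)$. So $\psi(\theta_R)=0$ for every choice of $\psi$, which
means $\theta_R\in\pi\Q$. Then $e\le2$ by Theorem~\ref{theorem:commensurable}, a
contradiction.
\end{proof}

\section{$N$ need not be a $d$-th power}

In Theorem~\ref{theorem:rational} one cannot replace $\lambda^2$ by $\lambda$, even for
$d\ge3$. The following dissection is not new. It is the fundamental simplex of the
affine reflection group $\widetilde F_4$, dissected according to the subgroup of index
$4$ given by Felikson and Tumarkin \cite[Section~4.1]{FT}. Its bearing on reptile
simplices seems to have gone unnoticed: it refutes the conjecture of \cite{MS}, and
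answers Problem~2 of \cite{KP}, which asks for a four-dimensional $m^2$-reptile simplex
with $m$ not a square. We give a direct verification.

\begin{theorem}\label{theorem:F4}
Some four-dimensional simplex has a rational $4$-reptiling.
\end{theorem}

\begin{proof}
Let $S=OABCD$, where $O$ is the origin and
$$A=(12,12,0,0),\quad B=(12,6,6,0),\quad C=(12,4,4,4),\quad D=(12,0,0,0).$$
Put $P=\tfrac12A$, $Q=\tfrac23B$, and $R=\tfrac34C$. Cut $S$ in two by dividing the edge
$OC$ at $R$. Cut the piece containing $O$ by dividing $OB$ at $Q$, and cut the new piece
containing $O$ by dividing $OA$ at $P$. The four pieces are
$$OPQRD,\qquad APQRD,\qquad ABQRD,\qquad ABCRD.$$
Consecutive pieces in this list share four vertices. Table~\ref{table:F4} shows that
their remaining vertices are equally far from each of the four. So all the pieces are
congruent. The map
$$(x_1,x_2,x_3,x_4)\mapsto(x_1+x_2,\ x_1-x_2,\ x_3+x_4,\ x_3-x_4)$$
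is a similarity of ratio $\sqrt2$, and it sends $O,P,Q,R,D$ to $O,D,C,B,A$. So the
pieces are similar to $S$.
\end{proof}

\begin{table}[ht]
\caption{Consecutive pieces are mirror images}
\label{table:F4}
\begin{tabular}{lll}
from & to & squared distances\\
\hline
$O$ or $A$ & $P,Q,R,D$ & $72,\ 96,\ 108,\ 144$\\
$P$ or $B$ & $A,Q,R,D$ & $72,\ 24,\ 36,\ 72$\\
$Q$ or $C$ & $A,B,R,D$ & $96,\ 24,\ 12,\ 48$
\end{tabular}
\end{table}

\section{The least number of tiles}

\begin{theorem}\label{theorem:main}
Suppose a simplex of dimension $d\ge2$ has an $N$-reptiling. Then
$$N\ge2^{\sqrt{d/2}}.$$
\end{theorem}

\begin{proof}
Put $\ell=\log_2N=d\log_2\lambda$. If $e\le2$, then $\lambda^2\ge2$ by
Lemma~\ref{lemma:degree}, and $\ell\ge d/2\ge\sqrt{d/2}$. So assume $e\ge3$. By
Theorem~\ref{theorem:one}, the successor map has a cycle of length $n\ge2$ or two fixed
points. In the first case, Theorem~\ref{theorem:cycle} gives $\ell\ge d/n$ and
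$\ell\ge n-1\ge n/2$. In the second, Theorem~\ref{theorem:two} gives $\ell\ge d/(2t)$,
and Lemma~\ref{lemma:degree} gives $\ell\ge t$. In both cases $\ell^2\ge d/2$.
\end{proof}

\begin{corollary}\label{corollary:odd}
Every rational $N$-reptiling in dimension $d$ has $N\ge2^{d/2}$, and equality occurs for
$d=2$ and $d=4$. If $d$ is odd, then some $d$-simplex has a rational $N$-reptiling if
and only if $N=m^d$ for an integer $m\ge2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{theorem:rational}, $\lambda^2$ is an integer, so $\lambda^2\ge2$.
Equality holds for the right isosceles triangle cut along its altitude, and for the
simplex of Theorem~\ref{theorem:F4}. If $d$ is odd, then $e$ divides both $2$ and $d$,
so $\lambda$ is an integer. The converse is given by the simplex in the introduction.
\end{proof}

\section{Summary}

The question was whether simplices of high dimension can be reptiled with few tiles.
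They cannot: the least possible $N$ lies between $2^{\sqrt{d/2}}$ and $2^d$, so it is
not polynomially bounded, and each $N$ occurs in only finitely many dimensions. The
conjecture that $N$ is a $d$-th power fails for $d=4$. It holds in every odd dimension
for rational reptilings and for simplices with commensurable angles. We have not decided
whether $N^{2/d}$ is an integer for every reptiling, nor whether the conjecture fails in
any even dimension greater than four.

\end{document}
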